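\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness from zeros by Galilean invariance]{Uniqueness from zeros for the cubic Schr\"odinger equation: a short proof by Galilean invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kehle and Ramos proved that a solution of the cubic Schr\"odinger equation on $\R^d$ is trivial if, at two different times, it has mild decay and vanishes on the spheres of radii $c\,(\log(1+n))^{\alpha}$, where $0<\alpha<1$. We give a short proof of this theorem, which treats all dimensions and all complex coupling constants at once and needs only the weight $|x|$. All the required regularity is obtained by comparing the solution with its own Galilean boosts.
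\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two sets $A,B\subset\R$ form a \emph{Fourier uniqueness pair} for a class of functions if no nonzero $f$ in the class vanishes on $A$ while $\widehat f$ vanishes on $B$. Both sets can be discrete. Radchenko and Viazovska \cite{RV} showed that $A=B=\{\sqrt n\}_{n\ge0}$ is such a pair for even Schwartz functions. Other powers of integers were treated by Ramos and Sousa \cite{RS}, and nearly sharp density conditions were found by Kulikov, Nazarov and Sodin \cite{KNS}.

Up to a dilation and quadratic phases, the propagator $e^{iT\Delta}$ is a Fourier transform. These theorems therefore say that a free Schr\"odinger wave cannot have too many zeros at two times; see Gon\c{c}alves and Ramos \cite{GR}. For nonlinear equations, the classical two-time uniqueness theorems need information on much larger sets. Kenig, Ponce and Vega \cite{KPV} assume vanishing outside a cone, and Escauriaza, Kenig, Ponce and Vega \cite{EKPV10} assume Gaussian decay.

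The first nonlinear result for sets of codimension one is due to Kehle and Ramos \cite{KR}. It concerns the cubic equation in any dimension, with zeros on spheres of logarithmically growing radii. Their proof establishes weighted Sobolev bounds of every order and exponential decay of derivatives at the two given times. It carries this decay to intermediate times with a Carleman-type estimate from \cite{KPV}. It then solves the equation in spaces of analytic functions near the final time, and counts zeros.

For $d=1$ and a real coupling constant, Jensen, Pilod and Ramos \cite{JPR} have recently reached the much sparser zeros $\pm n^{\beta}$ and $\pm n^{\gamma}$, where $\frac{\beta}{1-\beta}+\frac{\gamma}{1-\gamma}<1$. They also state a version under a gap condition, which includes the logarithmic sequences. Their argument shows that the solution is a Schwartz function, tracks the growth in $k$ of energy estimates for $(x+2it\partial_x)^k u$, and ends with the Morgan-type uncertainty principle of \cite{EKPV11}.

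Our aim is to show that the theorem of Kehle and Ramos needs no dispersive input beyond Galilean invariance and the trilinear estimate behind local well-posedness.

\section{Main result}

\subsection{Rigidity for the cubic NLS in dimension \texorpdfstring{$d\ge1$}{d>=1}}
Fix $\lambda\in\C$ and $T>0$, and consider
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_t u=-\Delta u-\lambda|u|^2u & \text{in }\R^d\times[0,T],\\
u(x,0)=u_0(x) & \text{on }\R^d.
\end{cases}
\end{equation}
Throughout the paper,
\[
s=0\quad\text{if }d=1,\qquad s>\tfrac d2-1\quad\text{if }d\ge2 .
\]
Strong solutions are understood as in \cite{KR}; we recall their properties in Section~\ref{sec:solutions}.

\begin{theorem}\label{thm:main}
Let $u\in C([0,T];H^s(\R^d))$ be a strong solution of \eqref{eq:nls} with $|x|u_0,\ |x|u(T)\in L^2(\R^d)$. Suppose that there are $\alpha\in(0,1)$ and $c_1,c_2>0$ such that, for every $n\ge1$,
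\begin{equation}\label{eq:zeros}
u_0=0\ \text{ on }\ c_1(\log(1+n))^{\alpha}\,\Sph,\qquad
u(T)=0\ \text{ on }\ c_2(\log(1+n))^{\alpha}\,\Sph .
\end{equation}
Then $u\equiv0$.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:H1} below, $u_0$ and $u(T)$ lie in $H^1(\R^d)$. Thus \eqref{eq:zeros} makes sense for Sobolev traces, which are point values when $d=1$ and $\mathbb S^0=\{\pm1\}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} contains both main rigidity theorems of \cite{KR}. For $d=1$ it is their Theorem~2. For $d\ge2$ it is their Theorem~3, with the weight $|x|^k$, $k\ge d/2$, lowered to $|x|$. We do not address their separate result for rough potentials \cite[Theorem~1]{KR}, or the sparser sets of \cite{JPR}.
\end{remark}

\subsection{Strategy of the proof}
We keep the outline of \cite{KR}. The zeros of $u_0$ give exponential decay through Poincar\'e's inequality, decay makes $u(T)$ analytic, and the zeros of $u(T)$ then violate the Blaschke condition. The first and last of these steps are ideas of Kehle and Ramos. The simplification lies in the passage from decay to regularity, which occupies most of their proof.

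Set $g=e^{-i|x|^2/4T}u(T)$. By Galilean invariance,
\begin{center}
\emph{multiplying $u_0$ by $e^{ia\cdot x}$ translates $g$ by $2Ta$.}
\end{center}
Decay of $u_0$ is regularity of $a\mapsto e^{ia\cdot x}u_0$, and smoothness of $g$ is regularity of $a\mapsto g(\cdot-2Ta)$. Since the flow is Lipschitz, one moment of $u_0$ gives one derivative of $g$. Since the flow is real analytic, exponential decay of $u_0$ makes $g$ analytic. We never differentiate the equation or estimate the decay of $u$ at intermediate times. In particular, the weighted Sobolev bounds, the decay of derivatives, the estimate from \cite{KPV} and the spaces of analytic functions are all dispensed with.

Both smoothing effects are known phenomena. For the gain of derivatives see Hayashi, Nakamitsu and Tsutsumi \cite{HNT}. For the gain of analyticity see Hayashi and Saitoh \cite{HS} and, for large smooth data, Chihara \cite{Ch}. Those works estimate powers of the generator $x+2it\nabla$ of the boosts, whereas we use the boosts themselves. Deducing analyticity from a symmetry parameter and the implicit function theorem is the ``parameter trick'' of parabolic theory; see Angenent \cite{An} and Escher, Pr\"uss and Simonett \cite{EPS}. Analytic dependence on the data for polynomial nonlinearities is also standard; see for instance \cite{BeT}. We prove what we need of these facts, and use none of these papers as an input.

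Section~\ref{sec:prelim} collects the textbook results on which the proof rests. Section~\ref{sec:improve} relates decay, regularity and zeros, and Section~\ref{sec:proof} concludes.

\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Conventions}
We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$. We fix an exponent $\sigma$ with
\[
\sigma=0\quad\text{if }d=1,\qquad \tfrac d2-1<\sigma<s\quad\text{if }d\ge2 .
\]
The letter $I$ denotes an interval $[t_0,t_1]\subset[0,T]$. Constants $C$ may change from line to line and may depend on $T$, but never on $I$.

\subsection{Function spaces and Strichartz estimates}
Call $(q,r)$ admissible if $q>2$ and $\frac2q+\frac dr=\frac d2$. We use the Strichartz estimate for such pairs and the Sobolev product estimate \cite[Theorem~2.3 and Lemma~A.8]{Tao}:
\begin{gather}
\|e^{it\Delta}f\|_{L^q_tL^r_x}\le C\|f\|_2,\label{eq:str}\\
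\|fh\|_{H^\sigma}\le C\big(\|f\|_{H^\sigma}\|h\|_\infty+\|f\|_\infty\|h\|_{H^\sigma}\big).\label{eq:prod}
\end{gather}
If $d=1$, take $(q,r)=(4,\infty)$. If $d\ge2$, take $q$ so close to $2$ that $d/r<\sigma$, apply \eqref{eq:str} to $(1-\Delta)^{\sigma/2}f$, and use the Sobolev embedding. In both cases, H\"older's inequality in time gives
\begin{equation}\label{eq:lin}
\|e^{it\Delta}f\|_{L^2([0,T];L^\infty)}\le C\|f\|_{H^\sigma}.
\end{equation}
We regard
\[
X_I=C(I;H^\sigma)\cap L^2(I;L^\infty),
\]
with the sum of the two norms, as a \emph{real} Banach space. Put
\[
N(v_1,v_2,v_3)(t)=i\lambda\int_{t_0}^te^{i(t-\tau)\Delta}(v_1\overline{v_2}v_3)(\tau)\,d\tau .
\]
By Minkowski's inequality and \eqref{eq:lin}, the $X_I$ norm of this function is at most $C\|v_1\overline{v_2}v_3\|_{L^1(I;H^\sigma)}$. Hence, by \eqref{eq:prod},
\begin{equation}\label{eq:tri}
\|N(v_1,v_2,v_3)\|_{X_I}\le C\sum_{j=1}^3\|v_j\|_{L^\infty(I;H^\sigma)}\prod_{k\ne j}\|v_k\|_{L^2(I;L^\infty)} .
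\end{equation}

\subsection{Strong solutions}\label{sec:solutions}
By a \emph{solution on $I$} we mean a function $v\in C(I;L^2)\cap L^2(I;L^\infty)$ that satisfies Duhamel's formula in $L^2$:
\begin{equation}\label{eq:duh}
v(t)-N(v,v,v)(t)=e^{i(t-t_0)\Delta}v(t_0),\qquad t\in I .
\end{equation}
A solution on $I$ is also a solution on every subinterval.

From now on we assume only that \emph{$u$ is a solution on $[0,T]$ and belongs to $C([0,T];H^s)$}. The strong solutions of \cite[Propositions~3.2 and~3.3]{KR}, which are those of the usual local theory, have these properties. Indeed, for $d=1$ they lie in $L^4_tL^\infty_x$. For $d\ge2$ they lie in $L^q_tB^{s'}_{r,2}$ for some $s'>\frac d2-1$ and all admissible $(q,r)$, and $B^{s'}_{r,2}\subset L^\infty$ when $q$ is close to $2$.

Let $v,w$ be solutions on $I$. Since $\big||v|^2v-|w|^2w\big|\le2(|v|^2+|w|^2)|v-w|$, formula \eqref{eq:duh} and Gronwall's inequality give, for $t\in I$,
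\begin{equation}\label{eq:stab}
\|v(t)-w(t)\|_2\le\|v(t_0)-w(t_0)\|_2\,\exp\Big(2|\lambda|\int_I\big(\|v\|_\infty^2+\|w\|_\infty^2\big)\,d\tau\Big).
\end{equation}
In particular, a solution is determined by its initial value.

\subsection{Symmetries}
The \emph{time reversal} $\overline{u(x,T-t)}$ is a solution on $[0,T]$ of the equation with $\overline\lambda$ in place of $\lambda$. For $a\in\R^d$, define the \emph{Galilean boost}
\[
u^a(t)=G_a(t)u(t),\qquad G_a(t)f(x)=e^{i(a\cdot x-t|a|^2)}f(x-2ta).
\]
The operator $G_a(t)$ commutes with $f\mapsto|f|^2f$, and $G_a(t)e^{i(t-\tau)\Delta}=e^{i(t-\tau)\Delta}G_a(\tau)$. So $u^a$ is a solution on $[0,T]$, and $\|u^a(t)\|_\infty=\|u(t)\|_\infty$. With $g=e^{-i|x|^2/4T}u(T)$ as above, expanding $|x-2Ta|^2$ gives the key identities
\begin{equation}\label{eq:key}
u^a(x,0)=e^{ia\cdot x}u_0(x),\qquad u^a(x,T)=e^{i|x|^2/4T}\,g(x-2Ta).
\end{equation}

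\subsection{Analytic maps}
A map $F$ between real Banach spaces is \emph{analytic at $p$} if $F(p+h)=\sum_{n\ge0}A_n(h,\dots,h)$ for small $h$, where $A_n$ is $n$-linear and $\|A_n\|\le M^{n+1}$ for some $M$. Continuous polynomial maps are analytic, and so are compositions of analytic maps and restrictions to $\R^d$ of holomorphic maps. We need two classical theorems.

\smallskip
\noindent\emph{The inverse function theorem} \cite[Chapter~4]{BT}. Let $P$ be an analytic map of a real Banach space to itself. If $P'(p)$ has a bounded inverse, then $P$ has an analytic local inverse, defined near $P(p)$.

\smallskip
\noindent\emph{The Blaschke condition} \cite[Chapter~II, Theorem~2.1]{Ga}. If a bounded holomorphic function on the unit disc is not identically zero, then its zeros $w_n$ satisfy $\sum_n(1-|w_n|)<\infty$.

\section{Decay and regularity for the cubic NLS}\label{sec:improve}

\subsection{One derivative from one moment}

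\begin{lemma}\label{lem:H1}
If $|x|u_0,\ |x|u(T)\in L^2$, then $u_0,\ u(T)\in H^1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:stab} to $u^a$ and $u$. The exponential factor does not depend on $a$, so \eqref{eq:key} gives
\[
\|g(\cdot-2Ta)-g\|_2\le C\|(e^{ia\cdot x}-1)u_0\|_2\le C|a|\,\big\||x|u_0\big\|_2 .
\]
The difference quotients of $g$ are thus bounded in $L^2$, which means that $g\in H^1$. As $|x|g\in L^2$, also $u(T)=e^{i|x|^2/4T}g\in H^1$. The same argument for the time reversal gives $u_0\in H^1$.
\end{proof}

\subsection{Analyticity from exponential decay}

\begin{lemma}\label{lem:analytic}
If $e^{b|x|}u_0\in L^2$ for some $b>0$, then $e^{2\pi\rho|\xi|}\,\widehat g\in L^1$ for some $\rho>0$.
\end{lemma}

\begin{proof}
Call a time $t\in[0,T]$ \emph{good} if the map $a\mapsto u^a(t)$, from $\R^d$ to $H^\sigma$, is analytic at $a=0$.

\medskip
\noindent\textbf{Step 1: The time $0$ is good.}
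Choose $\chi\in C_c^\infty(\R^d)$ with $\sum_{m\in\Z^d}\chi(\cdot-m)=1$, and let $f_m=\chi(\cdot-m)u_0$. Fix an integer $k\ge s$. Multiplication by a function in $C^k_b(\R^d)$ is bounded on $H^s$ and on $H^\sigma$, with norm controlled by its $C^k_b$ norm. So $\|f_m\|_{H^s}\le C$, while $\|f_m\|_2\le Ce^{-b|m|}$ by hypothesis. It follows that
\[
\|f_m\|_{H^\sigma}\le Ce^{-2\varepsilon|m|}\qquad\text{for some }\varepsilon>0 .
\]
This is immediate for $d=1$, and for $d\ge2$ it follows from $\|f\|_{H^\sigma}\le\|f\|_2^{1-\sigma/s}\|f\|_{H^s}^{\sigma/s}$.

Let $\psi\in C_c^\infty$ equal $1$ on the support of $\chi$, and put $\psi_z(x)=e^{iz\cdot x}\psi(x)$. The map $z\mapsto\psi_z$ is holomorphic from $\C^d$ to $C_b^k$. Hence $e^{iz\cdot x}f_m=e^{iz\cdot m}\psi_z(\cdot-m)f_m$ is holomorphic in $z$ with values in $H^\sigma$, and its norm is at most $Ce^{-\varepsilon|m|}$ for $|z|<\varepsilon$. The series $\sum_me^{iz\cdot x}f_m=e^{iz\cdot x}u_0$ therefore converges uniformly on this ball, and its sum is holomorphic. For real $z=a$ the sum is $u^a(0)$.

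\medskip
\noindent\textbf{Step 2: The time $T$ is good.}
By \eqref{eq:tri}, $P(v)=v-N(v,v,v)$ is a continuous polynomial map on $X_I$. Its derivative at $u$ is
\[
P'(u)w=w-N(w,u,u)-N(u,w,u)-N(u,u,w).
\]
When \eqref{eq:tri} is applied to the last three terms, every product contains a factor $\|u\|_{L^2(I;L^\infty)}$. Thus
\[
\|P'(u)-\mathrm{Id}\|_{X_I\to X_I}\le C\|u\|_{X_{[0,T]}}\|u\|_{L^2(I;L^\infty)} .
\]
Divide $[0,T]$ into finitely many intervals on which the right-hand side is at most $\frac12$, and let $I=[t_0,t_1]$ be one of them. Then $P'(u)$ is invertible, so $P$ has an analytic local inverse $Q$ near $P(u)=e^{i(t-t_0)\Delta}u(t_0)$.

Suppose that $t_0$ is good. By \eqref{eq:lin}, the linear map $f\mapsto e^{i(t-t_0)\Delta}f$ is bounded from $H^\sigma$ to $X_I$. So
\[
v^a=Q\big(e^{i(t-t_0)\Delta}u^a(t_0)\big)\in X_I
\]
is defined for small $a$ and is analytic at $a=0$. The equation $P(v^a)=e^{i(t-t_0)\Delta}u^a(t_0)$ says that $v^a$ is a solution on $I$ with initial value $u^a(t_0)$. By \eqref{eq:stab}, $v^a=u^a$ on $I$. Evaluation at $t_1$ is a bounded linear map from $X_I$ to $H^\sigma$, so $t_1$ is good. Starting from Step~1, we reach $T$ in finitely many steps.

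\medskip
\noindent\textbf{Step 3: Decay of $\widehat g$.}
By Step~2 and \eqref{eq:key}, the map $a\mapsto g(\cdot-2Ta)$ is analytic at $0$ with values in $L^2$. So there is $M>0$ such that, for each coordinate vector $e_j$ and all small $h\in\R$,
\[
g(\cdot+he_j)=\sum_{n\ge0}h^ng_{j,n},\qquad\|g_{j,n}\|_2\le M^{n+1}.
\]
Pairing with a test function and differentiating at $h=0$ shows that $g_{j,n}=\partial_j^ng/n!$. By Plancherel's theorem,
\[
\big\|e^{\pi|\xi_j|/M}\,\widehat g\big\|_2\le\sum_{n\ge0}\frac{\|\partial_j^ng\|_2}{(2M)^n\,n!}\le2M .
\]
Since $|\xi|\le\sqrt d\,\max_j|\xi_j|$, we get $e^{\pi|\xi|/(M\sqrt d)}\,\widehat g\in L^2$. The Cauchy--Schwarz inequality gives the claim with $\rho=1/(4M\sqrt d)$.
\end{proof}

\subsection{Decay from zeros}
The next lemma is the $L^2$ step in the proof of \cite[Lemma~4.9]{KR}. We obtain the Poincar\'e constant by integrating along rays.

\begin{lemma}\label{lem:decay}
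Let $r_n=c(\log(1+n))^\alpha$ with $c>0$ and $0<\alpha\le1$. If $f\in H^1(\R^d)$ has zero trace on $r_n\Sph$ for every $n\ge1$, then $e^{|x|/c}f\in L^2$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $\Omega_n=\{r_n<|x|<r_{n+1}\}$ and $\delta_n=r_{n+1}-r_n$. If $\varphi\in C_c^\infty(\Omega_n)$, $\omega\in\Sph$ and $r_n<r<r_{n+1}$, then the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\[
|\varphi(r\omega)|^2\,r^{d-1}\le\delta_n\int_r^{r_{n+1}}|\nabla\varphi(y\omega)|^2\,y^{d-1}\,dy .
\]
Integrating in $r$ and $\omega$, we find $\|\varphi\|_{L^2(\Omega_n)}\le\delta_n\|\nabla\varphi\|_{L^2(\Omega_n)}$. By density this holds for $f$, whose restriction to $\Omega_n$ lies in $H^1_0(\Omega_n)$.

Since $\log(1+n)\ge1$ and $\alpha\le1$, we have $\delta_n\le c/(n+1)$, and $e^{|x|/c}\le n+2$ on $\Omega_n$. Hence
\[
\|e^{|x|/c}f\|_{L^2(\Omega_n)}\le2c\,\|\nabla f\|_{L^2(\Omega_n)} .
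\]
Now square and sum over $n\ge2$. On the remaining ball $\{|x|\le r_2\}$ the weight is bounded.
\end{proof}

\section{Proof of the rigidity result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:H1} gives $u_0,u(T)\in H^1$, and Lemma~\ref{lem:decay} gives $e^{|x|/c_1}u_0\in L^2$. By Lemma~\ref{lem:analytic}, $e^{2\pi\rho|\xi|}\,\widehat g\in L^1$ for some $\rho>0$. In particular $g$ and $u(T)$ are smooth, so by \eqref{eq:zeros} they vanish pointwise on the spheres of radii $R_n=c_2(\log(1+n))^\alpha$.

Fix $\omega\in\Sph$. The function
\[
F(z)=\int_{\R^d}e^{2\pi iz\,\omega\cdot\xi}\,\widehat g(\xi)\,d\xi
\]
is bounded and holomorphic on the strip $|\operatorname{Im}z|<\rho$, and $F(r)=g(r\omega)$ for real $r$. It therefore vanishes at every $R_n$. The map $z\mapsto\tanh(\pi z/4\rho)$ sends the strip conformally onto the unit disc. Since $\alpha<1$, for all large $n$ we have
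\[
1-\tanh\frac{\pi R_n}{4\rho}=\frac{2}{1+e^{\pi R_n/2\rho}}\ge e^{-\pi R_n/2\rho}\ge\frac1{1+n}.
\]
The Blaschke condition fails, so $F\equiv0$. As $\omega$ was arbitrary, $g=0$, and hence $u(T)=0$. Applying \eqref{eq:stab} to the time reversal of $u$ and the zero solution gives $u\equiv0$.
\end{proof}

\begin{remark}
The two times play different roles in this proof. At time $0$ the exponent $\alpha=1$ is allowed, and the zeros may even be replaced by the assumption that $e^{b|x|}u_0\in L^2$ for some $b>0$. At time $T$ one may use any distinct positive radii $R_n$ such that $\sum_ne^{-AR_n}=\infty$ for every $A>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BeT} I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

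\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{Ch} H.~Chihara, \emph{Gain of analyticity for semilinear Schr\"odinger equations}, arXiv:0708.2154.

\bibitem{EKPV10} L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. \textbf{155} (2010), 163--187.

\bibitem{EKPV11} L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega, \emph{Uncertainty principle of Morgan type and Schr\"odinger evolutions}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 187--207.

\bibitem{EPS} J.~Escher, J.~Pr\"uss and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in: Evolution Equations, Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, 2003, 167--190.

\bibitem{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, Graduate Texts in Mathematics \textbf{236}, Springer, 2007.

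\bibitem{GR} F.~Gon\c{c}alves and J.~P.~G. Ramos, \emph{A note on discrete Heisenberg uniqueness pairs for the parabola}, arXiv:2011.04549.

\bibitem{HNT} N.~Hayashi, K.~Nakamitsu and M.~Tsutsumi, \emph{On solutions of the initial value problem for the nonlinear Schr\"odinger equations in one space dimension}, Math. Z. \textbf{192} (1986), 637--650.

\bibitem{HS} N.~Hayashi and S.~Saitoh, \emph{Analyticity and smoothing effect for the Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52} (1990), 163--173.

\bibitem{JPR} T.~S. Jensen, D.~Pilod and J.~P.~G. Ramos, \emph{Discrete unique continuation for Schr\"odinger equations}, arXiv:2611.17073.

\bibitem{KR} C.~Kehle and J.~P.~G. Ramos, \emph{Uniqueness of solutions to nonlinear Schr\"odinger equations from their zeros}, arXiv:2201.05109. Statement numbers refer to the version of January 2022.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{56} (2003), 1247--1262.

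\bibitem{KNS} A.~Kulikov, F.~Nazarov and M.~Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{RV} D.~Radchenko and M.~Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{RS} J.~P.~G. Ramos and M.~Sousa, \emph{Fourier uniqueness pairs of powers of integers}, arXiv:1910.04276.

\bibitem{Tao} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, American Mathematical Society, 2006.

\end{thebibliography}

\end{document}
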